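\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Np}{\mathbb{N}_{>0}}
\newcommand{\y}{\mathbf{y}}

\title[Weight functions defined by $\delta$-sequences]{Weight Functions defined
by $\delta$-Sequences: a Short Proof of a Theorem of Galindo and Monserrat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo and Monserrat proved that, over any field $k$, a $\delta$-sequence in
$\Z^2$, $\mathbb{Q}$ or $\mathbb{R}$ determines a weight function on $k[x,y]$,
that its negative is a plane valuation at infinity, and that monomials in any
family of approximates span the associated filtration. We give a short,
self-contained proof of the three statements. All of them follow from one
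induction, which exhibits explicit local coordinates on a blow-up of the plane.
\end{abstract}

\maketitle

\section{Introduction}

Order and weight functions give an elementary framework for one-point Algebraic
Geometry codes, their distance bounds and their decoding \cite{HLP}. Geil and
Pellikaan \cite{GP} allowed values in more general well-ordered semigroups, and
O'Sullivan \cite{OS} obtained examples from valuations of surfaces.

Galindo and Monserrat \cite{GM} found a large family of weight functions on
$k[x,y]$ by extending the Abhyankar--Moh conditions to sequences in $\Z^2$,
$\mathbb{Q}$ and $\mathbb{R}$. Their main result is \cite[Theorem 4.9]{GM}. Its
proof has three layers. Curves with one place at infinity are obtained from
Campillo's algorithms for Newton polygons and Hamburger--Noether expansions
\cite{Cam}. A valuation is then built from their infinitely near points, type by
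type, and its values are computed with the proximity equalities and Noether's
formula. Finally, Spivakovsky's theory of generating sequences \cite{Spi} gives
the value of an arbitrary polynomial. The subject is developed further in
\cite{GM2,GMMM}.

We replace these layers by Proposition \ref{key}. It provides a point of a
blow-up of the plane at which each of the usual polynomials $q_0,\ldots,q_g$ is a
unit times a power of one coordinate, while $q_{g+1}$ supplies the other
coordinate. The weight function can then be defined by a formula. It is
multiplicative because a monomial valuation in these coordinates computes it.
The same coordinates give the required curves and the weights of arbitrary
approximates. Beyond the charts of a blow-up, we need only B\'ezout's theorem,
Euclid's algorithm, and the fact that a numerical semigroup contains all large
integers. No result of \cite{GM} is used.

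Several ingredients are old. Expansions in the polynomials $q_i$ go back to
MacLane \cite{Mac} and to Abhyankar and Moh \cite{AM}. Corollary \ref{curve} is
due to Sathaye and Stenerson \cite{SS} over $\mathbb{C}$; see
\cite[Proposition 2.5]{GM} for any field, and \cite{AsM} for a recent account in
characteristic zero based on Abhyankar's irreducibility criterion. The works
closest to our method are \cite{AO,GHK,CV}, where approximate roots or members of
a generating sequence become coordinates after suitable blow-ups. Proposition
\ref{key} is a version at infinity of that principle. The use of the conductor in
the proof of Theorem \ref{main}(b) comes from \cite{GM}. Functions like our
$w_\Delta$ can also be constructed with key polynomials \cite{Mac,FJ,Mon} or
Gr\"obner bases \cite{GP}, but the assertions about blow-ups and curves then need
a second argument. Our contribution is to show that one direct computation
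suffices for the whole theorem.

Section \ref{curves} contains that computation and its consequence for curves.
Section \ref{vals} collects the two elementary facts on valuations that we need.
In Section \ref{weights} we recall the definitions of \cite{GM}, prove the
theorem and give an example.

\section{Plane curves with only one place at infinity}\label{curves}

Throughout, $k$ is any field and $K=k(x,y)$. We write $L$ for the line at
infinity of $\mathbb{P}^2$, and $p$ for the point of $L$ with local coordinates
$u=y/x$, $v=1/x$.

\begin{de}
A \emph{$\delta$-sequence in $\Np$} is a sequence $(\delta_0,\ldots,\delta_g)$,
$g\ge0$, of positive integers with greatest common divisor $1$ such that
\[
n_i>1,\qquad n_i\delta_i\in\langle\delta_0,\ldots,\delta_{i-1}\rangle,\qquad
\delta_i<n_{i-1}\delta_{i-1}\qquad(1\le i\le g).
\]
Here $d_i=\gcd(\delta_0,\ldots,\delta_{i-1})$, $n_i=d_i/d_{i+1}$, $n_0=1$, and
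the brackets denote the generated semigroup with zero.
\end{de}

An initial segment, divided by its greatest common divisor, is again such a
sequence, with the same $n_i$.

\begin{lem}\label{unique}
Every element of $\langle\delta_0,\ldots,\delta_g\rangle$ has a unique expression
$\sum\gamma_i\delta_i$ with $\gamma_0\ge0$ and $0\le\gamma_i<n_i$ for $i\ge1$.
\end{lem}

\begin{proof}
For existence, reduce the coefficients for $i=g,\ldots,1$ in turn, using
$n_i\delta_i\in\langle\delta_0,\ldots,\delta_{i-1}\rangle$. For uniqueness, look
at the last index $i$ where two expressions differ. It cannot be $0$, and it
cannot be positive because $\delta_i$ has order $n_i$ modulo $d_i$.
\end{proof}

For $1\le i\le g$, write $n_i\delta_i=\sum_{j<i}a_{ij}\delta_j$ in this form, and
set
\[
q_0=M_0=x,\qquad q_1=y,\qquad M_i=\prod_{j<i}q_j^{a_{ij}},\qquad
q_{i+1}=q_i^{n_i}-M_i .
\]
Put $D_0=1$ and $D_{i+1}=n_iD_i$, so that $D_i=\delta_0/d_i$ for $i\ge1$. The
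quotients $\delta_j/D_j$ decrease strictly, and hence
$\sum_{j<i}a_{ij}D_j<(D_i/\delta_i)\sum_{j<i}a_{ij}\delta_j=D_{i+1}$. It follows
by induction that
\begin{equation}\label{monic}
q_i=y^{D_i}+\text{terms of lower total degree}\qquad(i\ge1).
\end{equation}

Next we describe the blow-ups to be used. A \emph{point} will be $p$ or a
$k$-rational point infinitely near to $p$, identified with its local ring
$A\subset K$. It is \emph{satellite} if it lies on two exceptional curves, and
\emph{free} otherwise.

Let $(s,t)$ be coordinates (regular parameters) at $A$, and give them positive
weights $(\sigma,\tau)$ in a totally ordered abelian group. If $\sigma<\tau$, blow
up $A$ and pass to the point with coordinates $(s,t/s)$ and weights
$(\sigma,\tau-\sigma)$. If $\sigma>\tau$, do the symmetric thing. Repeat as long
as the two weights differ. We call the resulting sequence of points, starting
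with $A$, a \emph{run}. On the weights it is the subtractive Euclidean algorithm.
At each stage $s,t$ are monomials in the new coordinates, with a nonnegative
unimodular matrix of exponents, and the same matrix expresses $\sigma,\tau$ in the
new weights.

If the weights are coprime integers $(n,m)$, the run ends with coordinates
$(s',t')$ of weights $(1,1)$. Put $z=t'/s'$ and blow up once more. The
\emph{exit point} of the run is the point with coordinates $(s',z-1)$. There the
new exceptional curve is $s'=0$, and
\begin{equation}\label{exit}
s=s'^{\,n}z^a,\qquad t=s'^{\,m}z^b,\qquad\text{with } nb-ma=\pm1 .
\end{equation}

We write $F\sim F'$ at $A$ if $F/F'\in1+\mathfrak{m}_A$. This relation persists at
all points infinitely near to $A$.

\begin{prop}\label{key}
Let $(\delta_0,\ldots,\delta_g)$ be a $\delta$-sequence in $\Np$. There is a point
with coordinates $(s,t)$ at which
\[
t=q_{g+1}/M_g\qquad\text{and}\qquad q_j\sim s^{-\delta_j}\quad(0\le j\le g).
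\]
For $g=0$ it is $p$. For $g\ge1$ it is the exit point of the run with weights
$(n,m)=(n_g,\;n_{g-1}\delta_{g-1}-\delta_g)$ that starts from the point and
coordinates attached to $(\delta_0/n,\ldots,\delta_{g-1}/n)$.
\end{prop}

\begin{proof}
For $g=0$ take $(s,t)=(v,u)$. For $g\ge1$, note that $n=d_g$, so $n$ and $m$ are
coprime positive integers. Let $A$ and $(s,t)$ be attached to the shorter
sequence, and put $c=n_{g-1}\delta_{g-1}/n$, so that $m=nc-\delta_g$. At $A$ we
have
\[
q_j\sim s^{-\delta_j/n}\quad(j<g),\qquad q_g=tM_{g-1}\sim ts^{-c},\qquad
M_g\sim s^{-\delta_g},
\]
and therefore $q_g^n/M_g\sim t^n/s^m$.

Let $A'$ be the exit point. By (\ref{exit}), $s\sim s'^{\,n}$ and
$t\sim s'^{\,m}$ at $A'$, which gives $q_j\sim s'^{\,-\delta_j}$ for all $j\le g$.
Again by (\ref{exit}), $t^n/s^m=z^{\pm1}$ and $\mathfrak{m}_A\subset s'A'$. Hence
\[
q_{g+1}/M_g=q_g^n/M_g-1\equiv z^{\pm1}-1\pmod{s'A'},
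\]
so $(s',\,q_{g+1}/M_g)$ are coordinates at $A'$.
\end{proof}

A projective plane curve has \emph{only one place at infinity} if it is
absolutely irreducible and has a single branch meeting $L$, this branch being
defined over $k$. For us the branch will always be at $p$.

\begin{co}\label{curve}
For $g\ge1$, the curve $C$ given by $q_{g+1}=0$ has only one place at infinity.
The point of Proposition \ref{key} is free, and there the strict transform of $C$
is smooth and transversal to the last exceptional curve.
\end{co}

\begin{proof}
At that point $v\sim s^{\delta_0}$, so $s=0$ is the only exceptional curve through
it. Since $q_{g+1}\sim ts^{-n_g\delta_g}$, the strict transform of $C$ is $t=0$.
Thus $C$ has a reduced branch at $p$, defined over $k$, which meets $L$ with
multiplicity $\delta_0$. By (\ref{monic}), $\delta_0=\deg C$. By B\'ezout's theorem
over $\overline{k}$, no other branch meets $L$. As every component meets $L$, the
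curve is absolutely irreducible.
\end{proof}

It remains to recall the approximates of a curve $C$ with only one place at
infinity. Let $\nu_C$ be the order along its branch at $p$. The satellite points
of this branch fall into maximal \emph{strings} of consecutive points. Let $B$ be
the free point just before the $h$th string. A branch at $p$ has \emph{maximal
contact of genus $h$} with $C$ if, after $B$ is blown up, its strict transform is
smooth, meets the new exceptional curve transversally, and meets no other
exceptional curve.

\begin{de}[{\cite[Definition 2.4]{GM}}]\label{approx}
Let $f_0=x$, $f_1=y$, $f_2,\ldots,f_g$ be polynomials, and put
$\delta_i^C=-\nu_C(f_i)$. They are a \emph{family of approximates for $C$} if,
for $2\le i\le g$:
\begin{enumerate}
\item $f_i$ is monic in $y$, of degree
$\delta_0^C/\gcd(\delta_0^C,\ldots,\delta_{i-1}^C)$ (both total and in $y$);
\item the germ of $f_i=0$ at $p$ has maximal contact with $C$, of genus $i-1$ if
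$\delta_0^C-\delta_1^C$ divides $\delta_0^C$, and of genus $i$ if it does not.
\end{enumerate}
Here $g$ is the last index for which the string required in (2) exists ($g=1$ if
there is none).
\end{de}

Strings are easy to locate in a run. Suppose that $s=0$ is the only exceptional
curve through $A$, or that $A=p$ and $\sigma<\tau$. Then:
\begin{itemize}
\item[$(*)$] The run begins with free points, with coordinates $(s,t/s^l)$,
$l=0,1,\ldots$. If $\tau$ is a multiple of $\sigma$, there are no others. If
$l\sigma<\tau<(l+1)\sigma$, the last free point has coordinates
$(s,t')=(s,t/s^l)$, and the next point has coordinates $(s/t',t')$. From there on
both axes are exceptional, so the rest of the run is satellite.
\end{itemize}

\section{Valuations of function fields of surfaces}\label{vals}

A valuation $\nu$ of $K$ \emph{dominates} a point $A$ if it is nonnegative on $A$
and positive on $\mathfrak{m}_A$. It is a \emph{plane valuation} if it dominates
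$p$. Blowing up its successive centres, starting with $p$, produces exceptional
curves $E_1,E_2,\ldots$, which we call the \emph{divisors of $\nu$}. We need two
facts.

First, if $\nu$ dominates a point with coordinates $(s,t)$, then the run with
weights $(\nu(s),\nu(t))$ consists of centres of $\nu$, because all its coordinates
have positive value. The run continues exactly as long as the next centre is the
origin of one of the two charts, so it can be read from the centres alone. The
same holds for $\nu_C$ and the points of a branch $C$ other than the axes.

Second, any positive weights $(\sigma,\tau)$ on coordinates $(s,t)$ at $A$ define a
\emph{monomial valuation} $\mu$ dominating $A$. Expand $0\ne f\in A$ in
$k[[s,t]]$, and let $\mu(f)$ be the least weight $a\sigma+b\tau$ of a monomial
$s^at^b$ that occurs. Only the finitely many such monomials that are minimal for
divisibility matter. So the minimum exists, and the terms attaining it form a
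nonzero polynomial. These polynomials multiply, whence
$\mu(fh)=\mu(f)+\mu(h)$.

\section{Weight functions given by plane valuations at infinity}\label{weights}

\subsection{Weight functions and plane valuations at infinity}

\begin{de}\label{wf}
Let $S$ be a well-ordered subsemigroup, containing $0$, of a totally ordered
abelian group. A \emph{weight function} is a surjection
$w:k[x,y]\to S\cup\{-\infty\}$ such that:
\begin{enumerate}
\item $w(f)=-\infty$ exactly when $f=0$;
\item $w(af)=w(f)$ for $a\in k^*$;
\item $w(f+h)\le\max\{w(f),w(h)\}$;
\item if $w(f)=w(h)\ne-\infty$, then $w(f-ah)<w(h)$ for some $a\in k^*$;
\item $w(fh)=w(f)+w(h)$.
\end{enumerate}
\end{de}

\begin{de}[{\cite[Definitions 4.3--4.6]{GM}}]\label{atinf}
Let $\nu$ be a plane valuation. A curve with only one place at infinity is
\emph{general} for a divisor $E_j$ of $\nu$ if, on the surface where $E_j$ is
created, its strict transform is smooth and transversal to $E_j$ at a free point.
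The valuation $\nu$ is \emph{at infinity} if infinitely many of its divisors have
such a curve. A \emph{family of approximates for $\nu$} is a minimal set of
polynomials containing a family of approximates for each of these curves.
\end{de}

The members $q_i'$ of such a family are numbered by position: $q_i'$ occurs as
$f_i$ for at least one of the curves. See also the remark after Theorem
\ref{main}.

\subsection{$\delta$-sequences}

A $\delta$-sequence in $\Np$ is \emph{normalized} by dividing it by $\delta_1$. We
order $\Z^2$ lexicographically.

\begin{de}[{\cite[Definition 4.7]{GM}}]\label{delta}
A \emph{$\delta$-sequence} is a sequence $\Delta=(\delta_i)_{i=0}^r$,
$1\le r\le\infty$, which generates a well-ordered semigroup $S_\Delta$ and is of one
of the following kinds.
\begin{description}
\item[($\Z^2$)] $r<\infty$, and $\Delta$ is obtained as follows from a
$\delta$-sequence $\Delta^*=(\delta_i^*)_{i=0}^r$ in $\Np$. Let
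$e=\gcd(\delta_0^*,\ldots,\delta_{r-1}^*)$ and
$m=n_{r-1}\delta_{r-1}^*-\delta_r^*$. Expand $m/e$ as a continued fraction
$\langle a_1;a_2,\ldots,a_\ell\rangle$ with $a_\ell\ge2$. Put $\y_{-1}=(0,1)$,
$\y_0=(1,0)$ and $\y_j=a_{\ell-j}\y_{j-1}+\y_{j-2}$. Then
\[
\delta_i=(\delta_i^*/e)\,\y_{\ell-2}\quad(i<r),\qquad
\delta_r=n_{r-1}\delta_{r-1}-\y_{\ell-1}.
\]
\item[($\mathbb{Q}$)] $r=\infty$, and each $(\delta_0,\ldots,\delta_i)$, $i\ge1$, is a
normalized $\delta$-sequence in $\Np$.
\item[($\mathbb{R}$)] Either $\Delta=(\theta,1)$ with $\theta>1$ irrational, or
$2\le r<\infty$ and $\delta_r$ is an irrational limit of numbers $\delta$ for which
$(\delta_0,\ldots,\delta_{r-1},\delta)$ is a normalized $\delta$-sequence in $\Np$.
\end{description}
\end{de}

In case ($\Z^2$), put $\varphi_N(c_1,c_2)=Nc_1+c_2$. The map $\varphi_{a_\ell}$ sends
$\y_{\ell-1},\y_{\ell-2},\ldots,\y_{-1}$ to the successive terms
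$m,e,m-a_1e,\ldots,1$ of Euclid's algorithm, so
\begin{equation}\label{back}
\varphi_{a_\ell}(\Delta)=\Delta^*.
\end{equation}
Substituting these values in the formulas of \cite{GM} gives the formulas above.
Two cases are listed separately there: $r=1$, which uses the expansion of $e/m$,
and $r=2$ with $\delta_0^*=j(\delta_0^*-\delta_1^*)$, which uses that of $j+m/e$.
Passing to $m/e$ prefixes a zero to the first expansion and lowers $a_1$ by $j$ in
the second, and yields the same $\Delta$. So both are included.

The three kinds share the following properties, where $i$ is an integer with
$1\le i\le r$. The segment $(\delta_0,\ldots,\delta_{i-1})$ is $\varepsilon_i$ times
a $\delta$-sequence in $\Np$, for some $\varepsilon_i>0$. This defines $n_{i-1}$,
$M_{i-1}$, $q_i$ and $D_i=\delta_0/\varepsilon_i$. We set $n_r=\infty$ if $r$ is
finite. Then
\[
\tau_i:=n_{i-1}\delta_{i-1}-\delta_i>0,\qquad\text{and $\delta_i$ has order $n_i>1$
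modulo $\Z\varepsilon_i$.}
\]
For $i=r$, this follows from irrationality in case ($\mathbb{R}$). In case ($\Z^2$)
it holds because $(\varepsilon_r,\tau_r)=(\y_{\ell-2},\y_{\ell-1})$ is a basis of
$\Z^2$ with nonnegative entries. Also $\delta_r>0$, since $S_\Delta$ is
well-ordered.

Call a finitely supported sequence of nonnegative integers
$\gamma=(\gamma_i)_{i=0}^r$ \emph{standard} if $\gamma_i<n_i$ for all $i\ge1$, and
put $|\gamma|=\sum\gamma_i\delta_i$. By Lemma \ref{unique}, and the infinite order of
$\delta_r$ modulo $\Z\varepsilon_r$ when $r$ is finite, $\gamma\mapsto|\gamma|$ is a
bijection from the standard sequences onto $S_\Delta$.

\begin{theo}[{\cite[Theorem 4.9]{GM}}]\label{main}
Let $\Delta=(\delta_i)_{i=0}^r$ be a $\delta$-sequence, $G$ the group it generates,
and $k$ any field.
\begin{itemize}
\item[(a)] There is a weight function $w_\Delta:k[x,y]\to S_\Delta\cup\{-\infty\}$.
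\item[(b)] $-w_\Delta$ extends to a plane valuation at infinity of $k(x,y)$, with
value group $G$.
\item[(c)] Let $\{q_i'\}_{i=0}^r$ be any family of approximates for $-w_\Delta$, and
let $\alpha\in S_\Delta$. The products $\prod_i(q_i')^{\gamma_i}$, with $\gamma$
standard and $|\gamma|\le\alpha$, form a basis of
$O_\alpha=\{f\in k[x,y]\mid w_\Delta(f)\le\alpha\}$.
\end{itemize}
\end{theo}

\begin{proof}
For each integer $i$ with $1\le i\le r$, apply Proposition \ref{key} to
$(\delta_0,\ldots,\delta_{i-1})/\varepsilon_i$. We get a point $A_i$ with
coordinates $(s_i,t_i)$ at which
\begin{equation}\label{tower}
q_j\sim s_i^{-\delta_j/\varepsilon_i}\quad(j<i),\qquad
q_i\sim t_i\,s_i^{-n_{i-1}\delta_{i-1}/\varepsilon_i}.
\end{equation}
Give $(s_i,t_i)$ the weights $(\varepsilon_i,\tau_i)$. They define a run, which we
call the \emph{$i$th run}, and a monomial valuation $\mu_i$. For $i<r$ the $i$th run
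has exit point $A_{i+1}$. By (\ref{tower}), $\mu_i(q_j)=-\delta_j$ for all $j\le i$.

\medskip
(a) As $\gamma$ ranges over the standard sequences with $\gamma_0=0$, the sum
$\sum\gamma_iD_i$ takes each nonnegative integer value once. So, by (\ref{monic}),
the \emph{standard monomials} $q^\gamma=\prod q_i^{\gamma_i}$, $\gamma$ standard, form
a $k$-basis of $k[x,y]$. Define $w=w_\Delta$ by
\[
w\Big(\sum c_\gamma q^\gamma\Big)=\max\{|\gamma| \mid c_\gamma\ne0\},\qquad
w(0)=-\infty.
\]
Since $\gamma\mapsto|\gamma|$ is a bijection, $w$ is surjective and satisfies
(1)--(4) of Definition \ref{wf}. If the expansion of $f\ne0$ involves only
$q_0,\ldots,q_i$, its terms have pairwise distinct values $-|\gamma|$ under $\mu_i$,
so $w(f)=-\mu_i(f)$. Choosing one $i$ that works for $f$, $h$ and $fh$ gives (5).

\medskip
(b) Let $\nu$ be the valuation of $K$ extending $-w$. Its value group is $G$. On any
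given element it agrees with $\mu_r$ if $r$ is finite, and with $\mu_i$ for all large
$i$ otherwise. So $\nu$ dominates every $A_i$, and (\ref{tower}) gives
$\nu(s_i)=\varepsilon_i$ and $\nu(t_i)=\tau_i$. Hence the centres of $\nu$ are the
points of the first run, then those of the second, and so on. If $r$ is finite, the
$r$th run is infinite, because $(\varepsilon_r,\tau_r)$ is a basis of $G$.

If $r=\infty$, Corollary \ref{curve} says that $q_{i+1}=0$ is general for the divisor
created at the last point of the $i$th run, for every $i\ge1$. Thus $\nu$ is at
infinity.

Let $r$ be finite, and let $T$ be the numerical semigroup generated by the integers
$\delta_i/\varepsilon_r$, $i<r$. At any point $Q$ of the $r$th run, the two weights
form a basis of $G$. Let $\varphi:G\to\Z$ be the homomorphism sending both to $1$,
and put $(a,b)=(\varphi(\varepsilon_r),\varphi(\tau_r))$, a coprime pair. Since
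$\varphi$ is positive on all earlier weights of this run, the run from $A_r$ with
weights $(a,b)$ is the $r$th run stopped at $Q$. Suppose that
\begin{equation}\label{good}
a>1\qquad\text{and}\qquad\varphi(\delta_r)\in T\setminus\{0\}.
\end{equation}
Then $\varphi(\Delta)$ is a $\delta$-sequence in $\Np$. Indeed, its terms before the
last are $a\delta_i/\varepsilon_r$, and the last is prime to $a$ and satisfies
$a\varphi(\delta_r)\in aT$ and
$n_{r-1}\varphi(\delta_{r-1})-\varphi(\delta_r)=b>0$. By Proposition \ref{key} and
Corollary \ref{curve}, its curve is general for the divisor created at $Q$. So it
suffices to obtain (\ref{good}) for infinitely many $Q$. Recall that $T$ contains all
large integers.

In case ($\mathbb{R}$), the run is Euclid's algorithm, so the fractions $b/a$ include
the positive convergents of $\tau_r/\varepsilon_r$. Along them $a\to\infty$ and
\[
\varphi(\delta_r)/a=n_{r-1}\delta_{r-1}/\varepsilon_r-b/a\longrightarrow
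\delta_r/\varepsilon_r>0 .
\]
Hence $\varphi(\delta_r)\to\infty$, and (\ref{good}) holds eventually.

In case ($\Z^2$), the run undoes the recurrence for the $\y_j$ and then passes through
the pairs of weights $\{(1,1-N),(0,1)\}$, $N\ge1$, where $\varphi=\varphi_N$. For
$N\ge a_\ell$ we have $a\ge e>1$. If the first entry of $\delta_r$ is positive, then
$\varphi_N(\delta_r)\to\infty$. Otherwise that entry is zero, and (\ref{back}) gives
$\varphi_N(\delta_r)=\delta_r^*$ for all $N$. This lies in $T$ because
$e\delta_r^*\in\langle\delta_0^*,\ldots,\delta_{r-1}^*\rangle=eT$. Either way,
(\ref{good}) holds for all large $N$.

\medskip
(c) It suffices to prove that $w(q_i')=\delta_i$ for all $i$. The products in the
statement then take each weight $\beta\le\alpha$ in $S_\Delta$ exactly once. So they
are independent, and they span $O_\alpha$ by Definition \ref{wf}(4) and induction on
the well-ordered set $S_\Delta$.

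Let then $C$ be general for a divisor of $\nu$, with approximates $f_0,\ldots,f_g$. We
show that $w(f_i)=\delta_i$. This is clear for $i\le1$, so let $2\le i\le g$.

We first locate the string in Definition \ref{approx}(2). The points of $C$ begin
with the run on $(u,v)$ with weights $(\delta_0^C-\delta_1^C,\delta_0^C)$. By $(*)$,
this run contains a string exactly when the first weight does not divide the second.
So both alternatives in the definition refer to the $(i-1)$th string after this run.
As $C$ is general, each of its satellite points is a centre of $\nu$, together with
all the preceding points. Hence the first runs of $C$ and $\nu$ coincide. By $(*)$ and
$n_j>1$, each later run of $\nu$ consists of free points followed by one string. The
string in question therefore begins in the $i$th run.

Let $B$ be the last free point of that run, with coordinates $(s_i,t')$ as in $(*)$.
Up to units of $B$ and powers of $s_i$, the polynomial $q_i$ equals $t'$, by
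(\ref{tower}), and $f_i$ equals an equation $h$ of its strict transform. Maximal
contact gives $h\equiv\kappa s_i+\lambda t'\pmod{\mathfrak{m}_B^2}$ with
$\kappa\in k$, $\lambda\in k^*$. Thus $h/t'$ is a unit at the next point $B'$, whose
coordinates are $(s_i/t',t')$, and
\begin{equation}\label{ratio}
f_i/q_i=(\text{a unit of }B')\cdot s_i^{c}\qquad\text{for some }c\in\Z.
\end{equation}
The point $B'$ lies on $C$ and is a centre of $\nu$, so we may apply both $\nu_C$ and
$\nu$.

Applying $\nu_C$ gives $\nu_C(f_i)\equiv\nu_C(q_i)$ modulo $\nu_C(s_i)$. By
(\ref{tower}), $\nu_C(s_i)$ is the greatest common divisor of
$\nu_C(q_0),\ldots,\nu_C(q_{i-1})$. By induction on $i$, it is then also that of
$\nu_C(f_0),\ldots,\nu_C(f_{i-1})$. So $f_i$ is monic of degree
$-\nu_C(x)/\nu_C(s_i)=D_i$. Consequently $f_i-q_i$ is a combination of standard
monomials in $q_0,\ldots,q_{i-1}$, and $w(f_i)$ either equals $\delta_i$ or lies in
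$\Z\varepsilon_i$. Applying $\nu$ to (\ref{ratio}) gives
$w(f_i)\equiv\delta_i\not\equiv0$ modulo $\Z\varepsilon_i$. Hence
$w(f_i)=\delta_i$.
\end{proof}

\noindent{\it Remark.} The degree computation in (c) uses only maximal contact. It
shows that the conditions on $f_i$ do not depend on $C$: the polynomial must be monic
of degree $D_i$ and have maximal contact at the last free point of the $i$th run. By
(\ref{monic}), (\ref{tower}) and Corollary \ref{curve}, $q_i$ satisfies them. The
curves found in (b) need every index $i\le r$. So a family of approximates for
$-w_\Delta$ has exactly one member for each index, and $\{q_i\}_{i=0}^r$ is such a
family.

\subsection{An example}

The sequence $\Delta^*=(6,2,5)$ has $m/e=\langle0;2\rangle$ and gives
$\Delta=((3,0),(1,0),(3,-1))$, with $q_2=y^3-x$. The first run has coordinates
$(v,u)$, $(v/u,u)$, $(v/u,u^2/v)$, so $z=y^3/x$ and
\[
(s_2,t_2)=\big(1/y,\;(y^3-x)/x\big).
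\]
The valuation $-w_\Delta$ is monomial in these coordinates, with weights $(1,0)$ and
$(0,1)$. The standard monomials are $x^{\gamma_0}y^{\gamma_1}(y^3-x)^{\gamma_2}$ with
$\gamma_1\le2$, of weight $(3\gamma_0+\gamma_1+3\gamma_2,-\gamma_2)$. For $N\ge2$ we
have $\varphi_N(\Delta)=(3N,N,3N-1)$, and the curves that show $-w_\Delta$ to be at
infinity are $(y^3-x)^N=x^{N-1}y^2$. At $A_2$ their equations are
$t_2^N=s_2(1+t_2)$.

\end{document}
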